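\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The optimal norm of sampling projections]{The optimal norm of sampling projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We show that the smallest norm of a projection onto an $n$-dimensional space of bounded functions that uses $m$ samples is, in the worst case, $(1+o(1))\sqrt{nm/(m-n+1)}$ as $n$ and $m-n$ tend to infinity. This gives the sharp constant in the sampling version of the Kadets-Snobar theorem for every oversampling ratio, and solves an open problem on $n+n^\alpha$ samples. For fixed $m-n\ge1$, we construct projections with a smaller leading constant. The lower bound rests on a proof that the Welch bound is asymptotically attained for every redundancy.
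\end{abstract}

\maketitle

\section{Introduction}

Every $n$-dimensional subspace of a normed space is the range of a projection of norm at most $\sqrt n$. This is the \emph{theorem of Kadets and Snobar}~\cite{KS}. For spaces of functions, one would like to compute such a projection from few function values.

Let $\K\in\{\R,\C\}$, and let $B(D)$ be the space of bounded $\K$-valued functions on a set $D$, with the sup-norm. A \emph{sampling projection with $m$ samples} onto an $n$-dimensional subspace $V_n\subset B(D)$ is a map
\[
 P\colon B(D)\to V_n,\qquad Pf=\sum_{i=1}^m f(x_i)\,\varphi_i,
\]
with points $x_i\in D$, not necessarily distinct, and $\varphi_i\in V_n$, such that $Pf=f$ on $V_n$. For $m\ge n\ge1$ we study
\[
 \Lambda(n,m)\,:=\,\sup_{D,\,V_n}\ \inf_P\ \|P\|,
\]
where the infimum is over all sampling projections onto $V_n$ with $m$ samples. Our statements hold for both fields unless we write $\Lambda_\R$ or $\Lambda_\C$.

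Novak~\cite[Sec.~1.2]{Novak} treated the case $m=n$, where $\Lambda(n,n)=n$. Krieg, Pozharska, M.~Ullrich and T.~Ullrich~\cite[Thm.~1]{KPUU} proved that $\Lambda(n,2n)\le 60\sqrt n$, and asked for the smallest norm that is possible with $n+n^\alpha$ samples, $0\le\alpha<1$. The discretization result of Chkifa, Dolbeault, Krieg and M.~Ullrich~\cite[Sec.~2]{CDKU}, see also~\cite{CD}, gives
\[
 \Lambda(n,m)\,\le\,\frac{\sqrt n}{1-\sqrt{n/m}},\qquad m>n.
\]
This is $(2+\sqrt2)\sqrt n$ for $m=2n$, and of order $n^{3/2-\alpha}$ for $m=n+n^\alpha$.

The purpose of this paper is to determine $\Lambda(n,m)$, including the constant. The answer is given in terms of
\[
 W(n,m)\,:=\,\sqrt{\frac{nm}{m-n+1}}\,.
\]

\begin{theorem}\label{thm:main}
For all $m\ge n\ge1$, we have
\[
 \tfrac18\,W(n,m)\,\le\,\Lambda(n,m)\,\le\,W(n,m).
\]
Moreover, for every $\eps>0$ there is $n_0$ such that
\[
 \Lambda(n,m)\,\ge\,(1-\eps)\,W(n,m)
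 \qquad\text{whenever}\quad \min\{n,\,m-n\}\ge n_0 .
\]
\end{theorem}

No relation between the sizes of $n$ and $m-n$ is required. In particular:
\begin{itemize}
\item With $2n$ samples there is always a sampling projection of norm at most $\sqrt{2n}$, and the constant $\sqrt2$ is the best possible.
\item With $\lceil bn\rceil$ samples, for any real $b>1$, the optimal norm is $(1+o(1))\sqrt{bn/(b-1)}$.
\item With $n+\lceil n^\alpha\rceil$ samples, $0<\alpha<1$, the optimal norm is $(1+o(1))\,n^{1-\alpha/2}$. For $\alpha=0$ it is of order $n$. This answers the question from~\cite{KPUU}.
\end{itemize}

The upper bound in Theorem~\ref{thm:main} is a short consequence of a known property of submatrices of maximal volume, see Remark~\ref{rem:maxvol}, and we claim no novelty for that argument. What is new is that this bound is optimal, except for very small oversampling, where we improve it.

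\begin{theorem}\label{thm:small}
There is an absolute constant $c>0$ such that, for all $n,k\ge1$,
\[
 \Lambda(n,n+k)\,\le\,\Big(1-\frac{c}{k+1}\Big)\,\frac{n+k+1}{\sqrt{k+1}}\,-\,1 .
\]
The bound is achieved by an unweighted least squares method.
\end{theorem}

This is smaller than $W(n,n+k)$ if $n\ge(k+1)^2/c$, and for fixed $k$ it has a smaller leading constant as $n\to\infty$. Hence the asymptotic formula of Theorem~\ref{thm:main} fails for every fixed $m-n\ge1$. In the complex case, the range $k\lesssim\sqrt n$ and the order $1/k$ of the gain are both optimal, see Remark~\ref{rem:small}. We do not determine the exact leading constant for fixed $k\ge1$.

\medskip

The lower bounds come from nearly orthogonal vectors. The \emph{Welch bound}~\cite{Welch} states that any $N>n$ unit vectors $u_i\in\K^n$ satisfy
\begin{equation}\label{eq:welch}
 \max_{i\ne j}|\langle u_i,u_j\rangle|\,\ge\,\sqrt{\frac{N-n}{n(N-1)}}\,=\,\frac1{W(n,N-1)}.
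\end{equation}
Systems with equality are the \emph{equiangular tight frames}. Each of them gives an exact value of $\Lambda$.

\begin{theorem}\label{thm:exact}
If there is an equiangular tight frame of $m+1$ vectors in $\K^n$, then $\Lambda_\K(n,m)=W(n,m)$.
\end{theorem}

Such frames are known only for special parameters, and so they do not suffice for Theorem~\ref{thm:main}. We show that they always exist in an asymptotic sense.

\begin{theorem}\label{thm:welch}
Suppose that $N-n\to\infty$ and that $N/n$ stays bounded. Then there are $N$ unit vectors $u_i\in\R^n$ with
\[
 \max_{i\ne j}|\langle u_i,u_j\rangle|\,=\,(1+o(1))\,\sqrt{\frac{N-n}{nN}}\,.
\]
\end{theorem}

The proof has two ingredients. The boundary operator of a simplex gives a sparse sign matrix with two eigenvalues, whose multiplicities have any prescribed rational ratio. Wilson's theorem on graph decompositions~\cite{Wilson} then allows us to assemble copies of it into a dense sign matrix.

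\medskip

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:exchange} describes the effect of exchanging one sampling point and gives the upper bound in Theorem~\ref{thm:main}.
\item Section~\ref{sec:small} contains the proof of Theorem~\ref{thm:small}.
\item Section~\ref{sec:sign} constructs the sign matrices and proves Theorem~\ref{thm:welch}.
\item Section~\ref{sec:lower} contains the lower bounds for $\Lambda(n,m)$.
\item Section~\ref{sec:OR} gives sharp constants for sampling numbers and lists what remains open.
\end{itemize}

\begin{remark}[Maximal volume]\label{rem:maxvol}
Suppose that $m$ out of finitely many vectors spanning $\K^n$ are chosen with maximal volume. Then each remaining vector is a linear combination of them with coefficients of Euclidean norm at most $\sqrt{n/(m-n+1)}$. This is due to de~Hoog and Mattheij~\cite{HM}, see also Mikhalev and Oseledets~\cite{MO} and, in the language of volumetric spanners, \cite[Thm.~3.6]{BMV}. Proposition~\ref{prop:maxvol} is this result for arbitrary sets $D$. Neumayer and T.~Ullrich~\cite{NU} recently used a related determinant to obtain a sharp bound for sampling numbers in reproducing kernel Hilbert spaces.
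\end{remark}

\begin{remark}[Nearly orthogonal vectors]\label{rem:BC}
The closest predecessor of Theorem~\ref{thm:welch} that we know is due to Bukh and Cox~\cite{BC}. They show that the Welch bound is attained up to a factor $1+\eps$ if $N-n$ is a large fixed number and $n\to\infty$. We use their idea of repeating the rows and columns of a small matrix. They also improve~\eqref{eq:welch} for $N-n\lesssim\sqrt n$ by a fourth moment argument. This corresponds to sets $D$ with only $m+1$ points, and it suggested Theorem~\ref{thm:small}, where the difficulty is that $D$ is arbitrary.

Our assembly step generalizes the construction of Steiner equiangular tight frames~\cite{FMT,GS}, see also~\cite{FJ}, which gives redundancies $N/n$ that tend to an integer. At the other end of the range, the asymptotic sharpness of the Kadets-Snobar bound goes back to K\"onig~\cite{Koenig}.
\end{remark}

\section{On exchanging a sampling point}\label{sec:exchange}

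In this section and the next, we fix $D$, $V_n$ and $m\ge n$, and put
\[
 N:=m+1,\qquad r:=m-n+1 .
\]
Let $F=(f_1,\dots,f_n)^\top$ be a basis of $V_n$. We call $X=(x_1,\dots,x_m)\in D^m$ \emph{admissible} if the matrix
\[
 G_X\,:=\,\sum_{i=1}^m F(x_i)F(x_i)^*
\]
is invertible. Admissible tuples exist because the vectors $F(x)$ span $\K^n$, and $\det G_X$ is bounded on $D^m$ because $F$ is bounded. The unweighted least squares method for an admissible $X$ is
\[
 P_Xf=\sum_{i=1}^m f(x_i)\,\varphi_i,\qquad \varphi_i(x):=F(x_i)^*G_X^{-1}F(x).
\]
Since $\sum_i\varphi_i(x)F(x_i)=F(x)$, it is a sampling projection onto $V_n$, and
\begin{equation}\label{eq:lebesgue}
 \|P_X\|\,\le\,\sup_{x\in D}\,\sum_{i=1}^m|\varphi_i(x)| .
\end{equation}
We will also need the numbers $\ell_i(X):=1-F(x_i)^*G_X^{-1}F(x_i)$. They are the diagonal entries of the orthogonal projection onto the kernel of the matrix $(F(x_1),\dots,F(x_m))$.

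Now add a point $x_0\in D$. Let $A:=(F(x_0),\dots,F(x_m))\in\K^{n\times N}$, and let
\[
 Q\,:=\,I-A^*(AA^*)^{-1}A
\]
be the orthogonal projection onto $\ker A$. It has rank $r$. For $0\le j\le m$, let $X_j$ be the tuple $(x_0,\dots,x_m)$ without $x_j$, where the remaining points keep their indices. Thus $X_0=X$.

\begin{lemma}\label{lem:exchange}
Let $X$ be admissible and $x_0\in D$. Then:
\begin{enumerate}
\item $\det G_{X_j}=Q_{jj}\det(AA^*)$ for all $j$. In particular, $Q_{00}>0$.
\item If $Q_{jj}>0$, then $\ell_i(X_j)=Q_{ii}-|Q_{ij}|^2/Q_{jj}$ for $i\ne j$.
\item $\varphi_i(x_0)=-Q_{i0}/Q_{00}$ for $1\le i\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the determinant formula for the rank-one update $G_{X_j}=AA^*-F(x_j)F(x_j)^*$.

The vectors in $\ker A$ whose $j$-th entry vanishes form the orthogonal complement of $Qe_j$ in $\ker A$. The orthogonal projection onto this space is $Q-Qe_je_j^*Q/Q_{jj}$, which gives (2).

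The vector $(1,-\varphi_1(x_0),\dots,-\varphi_m(x_0))^\top$ lies in $\ker A$. By the formula for $\varphi_i$, it is orthogonal to every vector in $\ker A$ whose zeroth entry vanishes. Hence it is a multiple of $Qe_0$, which gives (3).
\end{proof}

\begin{prop}\label{prop:maxvol}
For every $\eps>0$ there is an admissible $X\in D^m$ with $\|P_X\|\le(1+\eps)\,W(n,m)$ and
\begin{equation}\label{eq:disc}
 \|f\|_\infty\,\le\,(1+\eps)\,\sqrt{\frac{n}{m-n+1}}\;\Big(\sum_{i=1}^m|f(x_i)|^2\Big)^{1/2},\qquad f\in V_n .
\end{equation}
\end{prop}

\begin{proof}
Let $\eta>0$, and choose $X$ with $(1+\eta)\det G_X\ge\sup_{Y\in D^m}\det G_Y$. For any $x_0\in D$, Lemma~\ref{lem:exchange}(1) gives
\[
 (1+\eta)\,Q_{00}\,\ge\,\max_j Q_{jj}\,\ge\,r/N .
\]
By Lemma~\ref{lem:exchange}(3) and $Q^2=Q$, we obtain
\[
 \sum_{i=1}^m|\varphi_i(x_0)|^2\,=\,\frac1{Q_{00}}-1\,\le\,\frac{n+\eta N}{r}.
\]
For small $\eta$, both claims follow from the Cauchy-Schwarz inequality, applied to \eqref{eq:lebesgue} and to $f=P_Xf$.
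\end{proof}

This proves the upper bound in Theorem~\ref{thm:main}.

\section{Small oversampling via a penalized determinant}\label{sec:small}

The proof of Proposition~\ref{prop:maxvol} is tight only if the zeroth column of $Q$ is flat. If $N$ is much larger than $r^2$, most columns of $Q$ are not flat, but a maximizer of the determinant may still single out a flat one. We prevent this by a penalty that favors uneven values of $\ell_i(X)$.

We first record an elementary estimate. Let $L(z):=-\log(1-z)$. For $r\ge2$, $q\ge0$ and $0\le s\le rq$, put
\begin{align*}
 g_r(s,q)&:=\,r\,L\Big(\frac{s}{r(1+q)}\Big)-\frac q{1+q}-\frac1{r+1}\Big(\frac{2q^2}{(1+q)^2}-\frac14\Big),\\
 \Delta(s,q)&:=\,(\sqrt s-1)^2+q\log q-q+1 ,
\end{align*}
where $0\log0:=0$.

\begin{lemma}\label{lem:calculus}
There is an absolute constant $C\ge1$ such that, for each $r\ge2$, there are $\alpha_r,\beta_r\in\R$ with
\[
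 g_r(s,q)\,\le\,-\frac1{72\,r}+\alpha_r(s-1)+\beta_r(q-1)+C\,\Delta(s,q)
\]
for all $q\ge0$ and $0\le s\le rq$.
\end{lemma}

\begin{proof}
From $L(z)\le z+z^2/2+z^3/(3(1-z))$ and $r\ge2$ we get
\[
 g_r(1,1)\,\le\,\frac1{8r}+\frac1{12r(2r-1)}-\frac1{4(r+1)}
 \,\le\,\frac1r\Big(\frac18+\frac1{36}-\frac16\Big)\,=\,-\frac1{72\,r}.
\]
Let $(\alpha_r,\beta_r)$ be the gradient of $g_r$ at $(1,1)$. It remains to bound the difference between $g_r$ and its linear Taylor polynomial by $C\Delta$.

On the square $[\frac12,\frac32]^2$, we have $s/(1+q)\le1$. The function $z\mapsto rL(z/r)$ and its first two derivatives are at most $2$ on $[0,1]$. Hence the formula for $g_r$ defines a smooth function on the square, whose derivatives of order at most two are bounded uniformly in $r$. Also, $\Delta$ is bounded below there by a positive multiple of $(s-1)^2+(q-1)^2$. So Taylor's theorem gives the claim on the square.

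Outside the square, $\Delta$ is bounded below by a positive multiple of $1+s+q$, because it is continuous, vanishes only at $(1,1)$, and grows at least linearly. For $z=s/(r(1+q))$, the condition $s\le rq$ gives $1-z\ge1/(1+q)$, and hence $rL(z)\le rz/(1-z)\le s$. Thus $g_r(s,q)\le s+1$. Since $g_r(1,1)$, $\alpha_r$ and $\beta_r$ are bounded uniformly in $r$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $m=n+k$, so that $r=k+1\ge2$. Put $\gamma:=1/C$ with $C$ from Lemma~\ref{lem:calculus}, and $\eps:=\gamma/(144r)$. For admissible $X$, define
\[
 \Phi(X)\,:=\,\det G_X\cdot\prod_{i=1}^m\Big(1+\frac Nr\,\ell_i(X)\Big)^{-\gamma r/N}.
\]
This function is positive, bounded, and independent of the order of the points. Choose $X$ with $\Phi(X)\ge e^{-\eps}\sup\Phi$, and fix $x_0\in D$.

\medskip
{\em Step 1.} We compare $X$ with the tuples $X_j$. Write $\E_i$ for the average over $i\in\{0,\dots,m\}$, and put
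\[
 q_i:=\frac Nr\,Q_{ii},\qquad y_i:=\frac{q_i}{1+q_i},\qquad t_{ij}:=\frac{|Q_{ij}|^2}{Q_{ii}Q_{jj}}\in[0,1],
\]
with $t_{ij}:=0$ if the denominator vanishes. Since $Q$ is an orthogonal projection of rank $r$,
\begin{equation}\label{eq:means}
 \E_i\,q_i=1,\qquad\text{and}\qquad \E_i\,q_it_{ij}=\frac1r\quad\text{if } q_j>0 .
\end{equation}
Let $q_j>0$. Then $X_j$ is admissible, and Lemma~\ref{lem:exchange}(2) gives
\[
 1+\frac Nr\,\ell_i(X_j)\,=\,1+q_i(1-t_{ij})\,=\,(1+q_i)(1-y_it_{ij}),\qquad i\ne j.
\]
For $i=j$ the right hand side equals one. By Lemma~\ref{lem:exchange}(1), $\log\Phi(X_j)$ therefore equals
\[
 \Psi_j\,:=\,\log q_j+\gamma r\,\E_i\,L(y_it_{ij})
\]
up to an additive term that does not depend on $j$. The choice of $X$ and $\E_jq_j=1$ imply
\begin{equation}\label{eq:compare}
 \Psi_0+\eps\,\ge\,\E_j\,q_j\Psi_j ,
\end{equation}
where terms with $q_j=0$ are read as zero.

\medskip
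{\em Step 2.} We bound the right hand side of \eqref{eq:compare} from below. For $q_i>0$, let $u_i:=Qe_i/\|Qe_i\|_2$. These unit vectors lie in a space of dimension $r$ and satisfy $|\langle u_i,u_j\rangle|^2=t_{ij}$. The matrix
\[
 M\,:=\,\E_i\,y_i^2\,(u_i\otimes u_i)(u_i\otimes u_i)^*
\]
is positive semi-definite with rank at most $r(r+1)/2$. As in the proof of the second Welch bound, this gives
\[
 \E_i\E_j\,y_i^2y_j^2t_{ij}^2\,=\,\tr(M^2)\,\ge\,\frac{2\,(\tr M)^2}{r(r+1)}\,=\,\frac{2\,(\E_iy_i^2)^2}{r(r+1)} .
\]
We use $L(z)\ge z+z^2/2$, the identity \eqref{eq:means} with $i$ and $j$ interchanged, and $q_j\ge4y_j^2$, to obtain
\begin{align*}
 r\,\E_j\E_i\,q_jL(y_it_{ij})
 &\,\ge\,\E_iy_i+2r\,\E_i\E_j\,y_i^2y_j^2t_{ij}^2\\
 &\,\ge\,\E_iy_i+\frac{4\,(\E_iy_i^2)^2}{r+1}
 \,\ge\,\E_i\Big[y_i+\frac{2y_i^2-1/4}{r+1}\Big].
\end{align*}
The last step is the inequality $4z^2\ge2z-1/4$.

Now put $s_i:=rq_it_{i0}$. Then $0\le s_i\le rq_i$, $\E_is_i=1$, and $y_it_{i0}=s_i/(r(1+q_i))$. So \eqref{eq:compare} yields
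\begin{equation}\label{eq:q0}
 \log q_0\,\ge\,\E_i\big[q_i\log q_i-q_i+1\big]-\gamma\,\E_i\,g_r(s_i,q_i)-\eps .
\end{equation}

\medskip
{\em Step 3.} By Lemma~\ref{lem:exchange}(3),
\[
 \sigma\,:=\,1+\sum_{i=1}^m|\varphi_i(x_0)|\,=\,\sum_{i=0}^m\frac{|Q_{i0}|}{Q_{00}}\,=\,\frac{N}{\sqrt{rq_0}}\;\E_i\sqrt{s_i}\,.
\]
Moreover, $2\log\E_i\sqrt{s_i}\le2(\E_i\sqrt{s_i}-1)=-\E_i(\sqrt{s_i}-1)^2$. Together with \eqref{eq:q0} and Lemma~\ref{lem:calculus}, whose linear terms have mean zero, we get
\[
 \log\frac{r\sigma^2}{N^2}\,\le\,\E_i\big[\gamma\,g_r(s_i,q_i)-\Delta(s_i,q_i)\big]+\eps
 \,\le\,-\frac{\gamma}{72\,r}+\eps\,=\,-\frac\gamma{144\,r}.
\]
Hence $\sigma\le(1-c/r)\,N/\sqrt r$ with $c:=\gamma/576$. Since $x_0$ was arbitrary, \eqref{eq:lebesgue} completes the proof.
\end{proof}

\section{Sign matrices via graph decompositions}\label{sec:sign}

An \emph{$(N,d,\theta)$-matrix} is a Hermitian $N\times N$ matrix whose entries have modulus at most one, and whose largest eigenvalue is $\theta>0$ and has multiplicity at least $d$. Such a matrix $S$ can be enlarged in two ways:
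\begin{itemize}
\item Adding zero rows and columns gives an $(N',d,\theta)$-matrix for any $N'\ge N$.
\item If $J_b$ is the $b\times b$ matrix of ones, then $S\otimes J_b$ is a $(bN,d,b\theta)$-matrix.
\end{itemize}
Both operations preserve a zero diagonal. The aim of this section is the following result.

\begin{prop}\label{prop:sign}
Consider a sequence of pairs $(N,d)$ with $d\to\infty$ and $d/N\to\delta\in[0,1)$. For all but finitely many of them, there is a real $(N,d,\theta)$-matrix with zero diagonal and
\[
 \theta\,\ge\,(1-o(1))\,\sqrt{\frac{N(N-d)}{d}}\,.
\]
\end{prop}

\subsection{A sparse matrix with two eigenvalues}

We start with a well-known property of the Laplacian of a simplex.

\begin{lemma}\label{lem:simplex}
Let $1\le a<v$ be integers and $h:=\binom va$. There is a symmetric matrix $T\in\{0,\pm1\}^{h\times h}$ with zero diagonal and exactly $a(v-a)$ non-zero entries in each row, whose eigenvalues are $v-a$, with multiplicity $ha/v$, and $-a$.
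\end{lemma}

\begin{proof}
Let $\omega:=e_1+\dots+e_v\in\R^v$, and let $Z$ be the matrix of the map $\xi\mapsto\omega\wedge\xi$ from $\bigwedge^{a-1}\R^v$ to $\bigwedge^a\R^v$ in the standard orthonormal bases. Its rows and columns are indexed by the subsets $I$ and $J$ of $\{1,\dots,v\}$ of size $a$ and $a-1$. We have $Z_{IJ}=\pm1$ if $J\subset I$, and $Z_{IJ}=0$ otherwise. So $ZZ^\top$ has diagonal entries $a$, and its entry at $I\ne I'$ is $\pm1$ if $|I\cap I'|=a-1$, and zero otherwise. Each $I$ has $a(v-a)$ such neighbors $I'$.

Now take an orthonormal basis of $\R^v$ whose first vector is $\omega/\sqrt v$, and consider the wedge products of its elements. The map $Z/\sqrt v$ annihilates the products that contain the first vector, and sends the others bijectively to the products of length $a$ that contain it. Hence $ZZ^\top/v$ is an orthogonal projection of rank $\binom{v-1}{a-1}=ha/v$. The matrix $T$ obtained from $ZZ^\top$ by deleting the diagonal has the stated properties.
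\end{proof}

\subsection{A dense matrix with the same ratio of multiplicities}

We use two classical existence results. The first is the following theorem of Wilson.

\begin{lemma}[\cite{Wilson}]\label{lem:wilson}
Let $H$ be a simple graph with $e\ge1$ edges, and let $\kappa$ be the greatest common divisor of its degrees. For all sufficiently large $u$ such that $e$ divides $\binom u2$ and $\kappa$ divides $u-1$, the edge set of the complete graph on $u$ vertices can be partitioned into copies of $H$.
\end{lemma}

The second is that a Hadamard matrix, i.e., a square matrix with entries $\pm1$ and orthogonal rows, exists of order $p+1$ for every prime $p\equiv3\pmod 4$, see~\cite{Paley}. By the prime number theorem for arithmetic progressions, the smallest order $R'\ge R$ of a Hadamard matrix satisfies $R'/R\to1$ as $R\to\infty$.

\begin{lemma}\label{lem:dense}
For every rational $\rho\in(0,1)$, there is a sequence of real $(M_l,d_l,\theta_l)$-matrices with zero diagonal such that $M_l$ increases to infinity and
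\[
 \frac{M_{l+1}}{M_l}\to1,\qquad\frac{d_l}{M_l}\to\rho,\qquad\frac{\theta_l^2}{M_l}\to\frac{1-\rho}{\rho}.
\]
\end{lemma}

\begin{proof}
{\em Step 1.} Write $\rho=a/v$ and take $T$ from Lemma~\ref{lem:simplex}. Its non-zero entries define a graph $H$ on $h$ vertices that is regular of degree $\kappa:=a(v-a)$ and has $h\kappa/2$ edges. The numbers $u:=1+h\kappa l$ satisfy the divisibility conditions of Lemma~\ref{lem:wilson}. So, for large $l$, the complete graph on $\{1,\dots,u\}$ splits into copies $H_\beta$ of $H$. Each vertex lies in exactly $R:=(u-1)/\kappa$ of them.

Let $\mathcal I$ be the set of the $uR$ pairs $(x,\beta)$ such that $x$ is a vertex of $H_\beta$. Let $\widetilde T\in\R^{\mathcal I\times\mathcal I}$ be block diagonal, with one copy of $T$ for each $\beta$, placed according to an isomorphism of $H$ and $H_\beta$. Its entry at $((x,\beta),(y,\beta'))$ is $\pm1$ if $\beta=\beta'$ and $xy$ is an edge of $H_\beta$, and zero otherwise. Its largest eigenvalue is $v-a$, with multiplicity $\rho uR$.

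\medskip
{\em Step 2.} Take a Hadamard matrix of the smallest order $R'\ge R$. For each vertex $x$, assign distinct rows $w_{x,\beta}\in\{\pm1\}^{R'}$ of it to the $R$ copies $H_\beta$ that contain $x$. Define
\[
 U\colon\R^{\mathcal I}\to\R^u\otimes\R^{R'},\quad Ue_{(x,\beta)}:=e_x\otimes w_{x,\beta},
 \qquad\text{and}\qquad S:=U\widetilde TU^\top .
\]
The columns of $U$ are orthogonal with squared norm $R'$, so $U/\sqrt{R'}$ is an isometry. Hence the largest eigenvalue of $S$ is $R'(v-a)$, with multiplicity $\rho uR$.

View $S$ as a $u\times u$ array of blocks of size $R'\times R'$. The block at $(x,y)$ is the sum of the matrices $\pm w_{x,\beta}w_{y,\beta}^\top$ over all $\beta$ such that $xy$ is an edge of $H_\beta$. For $x=y$ there is no such $\beta$, and for $x\ne y$ there is exactly one. So the diagonal blocks vanish, and all other entries of $S$ are $\pm1$.

\medskip
{\em Step 3.} We have obtained the parameters $M_l=uR'$, $d_l=\rho uR$ and $\theta_l=R'(v-a)$. As $l\to\infty$, we have $R'/R\to1$ and $R/u\to1/\kappa$. This gives $M_l\sim\kappa h^2l^2$, $d_l/M_l\to\rho$, and
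\[
 \frac{\theta_l^2}{M_l}\,=\,\frac{R'}{u}\,(v-a)^2\,\to\,\frac{v-a}{a}\,=\,\frac{1-\rho}\rho . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
Fix a rational $\rho\in(\delta,1)$ and take the matrices from Lemma~\ref{lem:dense}.

If $\delta>0$, let $l$ be maximal with $M_l\le N$. Then $M_l\sim N$, and $d_l\ge d$ for large $N$ since $\rho>\delta$. Adding zero rows and columns gives an $(N,d,\theta_l)$-matrix, and
\[
 \theta_l^2\cdot\frac{d}{N(N-d)}\,\to\,\frac{1-\rho}{\rho}\cdot\frac{\delta}{1-\delta}.
\]

If $\delta=0$, let $l$ be minimal with $d_l\ge d$. Since $d_{l+1}/d_l\to1$, we have $M_l\sim d/\rho=o(N)$. Therefore $b:=\lfloor N/M_l\rfloor\sim N/M_l$. Taking the tensor product with $J_b$ and adding zero rows and columns gives an $(N,d,b\theta_l)$-matrix, and
\[
 (b\theta_l)^2\cdot\frac{d}{N(N-d)}\,\sim\,\frac{\theta_l^2}{M_l}\cdot\frac{d}{M_l}\,\to\,1-\rho .
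\]

In both cases the limit tends to one as $\rho\downarrow\delta$. The claim follows by letting $\rho$ tend to $\delta$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:welch}]
Put $d:=N-n$. By passing to subsequences, we may assume that $d/N\to\delta$, and then $\delta<1$. Let $S$ be the matrix from Proposition~\ref{prop:sign}. The matrix $I-S/\theta$ is positive semi-definite, has rank at most $n$, and has unit diagonal. So it is the Gram matrix of $N$ unit vectors in $\R^n$, and their mutual inner products have modulus at most $1/\theta\le(1+o(1))\sqrt{(N-n)/(nN)}$. The reverse inequality is~\eqref{eq:welch}.
\end{proof}

\section{Lower bounds for sampling projections}\label{sec:lower}

A large multiple eigenvalue gives two different obstructions. The first uses that some point is not sampled. The second is the usual trace duality for projection constants. We identify $B(\{1,\dots,N\})$ with $\K^N$.

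\begin{lemma}\label{lem:lower}
Let $m\ge n\ge1$, and let $S$ be an $(N,d,\theta)$-matrix with entries in $\K$.
\begin{enumerate}
\item If $N\le m+1$ and $d\ge m-n+1$, then $\Lambda(n,m)\ge\theta-\max_j|S_{jj}|$.
\item If $d\ge n$, then $\Lambda(n,m)\ge\theta n/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $N=m+1$. The matrix $\theta I-S$ has rank at most $n$, so its columns lie in an $n$-dimensional space $V_n\subset\K^N$. A sampling projection $P$ onto $V_n$ with $m$ samples does not use some point $j$. Let $f:=\theta e_j-Se_j\in V_n$, and let $\tilde f$ be $f$ with its $j$-th entry set to zero. Then $\|\tilde f\|_\infty\le1$ and $P\tilde f=Pf=f$. Hence $\|P\|\ge|f(j)|\ge\theta-|S_{jj}|$.

(2) Let $V_n$ be an $n$-dimensional subspace of the eigenspace for $\theta$, and let $P$ be any projection onto $V_n$. Then $SP=\theta P$, and so
\[
 \theta n\,=\,\tr(SP)\,\le\,\sum_{i,j}|P_{ij}|\,\le\,N\,\|P\| . \qedhere
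\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:maxvol}. Let again $r:=m-n+1$.

\medskip
{\em Step 1.} We prove the asymptotic lower bound. Consider a sequence of pairs $(n,m)$ with $n\to\infty$ and $r\to\infty$. By passing to subsequences, we may assume that $n/(m+1)\to\nu\in[0,1]$.

If $\nu>0$, we apply Proposition~\ref{prop:sign} with $N=m+1$, $d=r$ and $\delta=1-\nu$. Lemma~\ref{lem:lower}(1) gives
\[
 \Lambda(n,m)\,\ge\,(1-o(1))\sqrt{\frac{(m+1)\,n}{r}}\,\ge\,(1-o(1))\,W(n,m).
\]
If $\nu=0$, then $W(n,m)\sim\sqrt n$. We apply Proposition~\ref{prop:sign} with $N=n^2$ and $d=n$, and get $\theta\ge(1-o(1))\,n^{3/2}$. Lemma~\ref{lem:lower}(2) gives $\Lambda(n,m)\ge(1-o(1))\sqrt n$.

\medskip
{\em Step 2.} We prove the lower bound for all $m\ge n$. Sylvester's Hadamard matrix of order $M\in\{2,4,8,\dots\}$ is symmetric with trace zero, so it is an $(M,M/2,\sqrt M)$-matrix.

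If $4r>m$, choose $2n\le M<4n$. Lemma~\ref{lem:lower}(2) gives
\[
 \Lambda(n,m)\,\ge\,\tfrac12\sqrt n\,\ge\,\tfrac14\,W(n,m).
\]
If $4r\le m$, choose $2r\le M<4r$ and $b:=\lfloor(m+1)/M\rfloor\ge(m+1)/(2M)$. Lemma~\ref{lem:lower}(1), applied to the tensor product with $J_b$, gives
\[
 \Lambda(n,m)+1\,\ge\,b\sqrt M\,\ge\,\frac{m+1}{4\sqrt r}\,\ge\,\tfrac14\,W(n,m).
\]
As $\Lambda(n,m)\ge1$, the left hand side is at most $2\Lambda(n,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\Gamma$ be the Gram matrix of the frame and $W:=W(n,m)$. It is positive semi-definite, has rank at most $n$, and its off-diagonal entries have modulus $1/W$. Hence $W\cdot(I-\Gamma)$ is an $(m+1,m-n+1,W)$-matrix with zero diagonal. Apply Lemma~\ref{lem:lower}(1) and Proposition~\ref{prop:maxvol}.
\end{proof}

\begin{remark}[Exact values]
The frames that arise from the Paley and Singer difference sets, see~\cite{XZG}, give
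\begin{align*}
 \Lambda_\C(n,2n)&=n\sqrt{2/(n+1)} &&\text{if $2n+1\equiv3 \ (\mathrm{mod}\ 4)$ is a prime power,}\\
 \Lambda_\C(n,n^2-n)&=n/\sqrt{n-1} &&\text{if $n-1$ is a prime power.}
\end{align*}
The second value exceeds $\sqrt n$. So, for these $n$, more than $n^2-n$ samples are needed to come arbitrarily close to the Kadets-Snobar bound. By~\cite[Rem.~15]{KPUU}, $n^2+1$ samples are enough.
\end{remark}

\begin{remark}[Sharpness of Theorem~\ref{thm:small}]\label{rem:small}
Suppose that $\Gamma$ is the Gram matrix of an equiangular tight frame of $M$ vectors in $\K^{k+1}$, and let $W:=W(k+1,M-1)$. The largest eigenvalue of $\Gamma$ is $M/(k+1)$, with multiplicity $k+1$. So $I+W\cdot(\Gamma-I)$ is an $(M,k+1,\theta)$-matrix with
\[
 \theta\,=\,1+\sqrt{(M-1)(M-k-1)/(k+1)}\,.
\]
As in~\cite{BC}, we take the tensor product with $J_b$, where $b=\lfloor(n+k+1)/M\rfloor$. Lemma~\ref{lem:lower}(1) then gives
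\begin{equation}\label{eq:fixed}
 \liminf_{n\to\infty}\,\Lambda(n,n+k)/n\,\ge\,\theta/M .
\end{equation}
If $k$ is a prime power, the Singer frame has $M=k^2+k+1$ and $\theta=1+k^{3/2}$, so that $\sqrt{k+1}\,\theta/M\ge k/(k+1)$. Together with Theorem~\ref{thm:small}, every accumulation point of $\Lambda_\C(n,n+k)/W(n,n+k)$, as $n\to\infty$, lies in
\[
 \Big[\,1-\frac1{k+1},\ 1-\frac c{k+1}\,\Big].
\]
Moreover, the complement of the Singer difference set gives an equiangular tight frame of $k^2+k+1$ vectors in $\C^{k^2}$. Hence $\Lambda_\C(n,n+k)=W(n,n+k)$ for $n=k^2$, and no improvement is possible there.
\end{remark}

\begin{remark}[Relative projection constants]
The proof of Lemma~\ref{lem:lower}(2) applies to all projections. With Proposition~\ref{prop:sign}, it shows the following for $n\to\infty$ and $N/n\to b>1$. There are $n$-dimensional subspaces of $\ell_\infty^N$ onto which every projection has norm at least $(1-o(1))\sqrt{n(1-1/b)}$. So the upper bound $(n+\sqrt{n(N-1)(N-n)})/N$ of K\"onig, Lewis and Lin~\cite{KLL} is asymptotically sharp for every $b$.
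\end{remark}

\section{Implications for optimal sampling recovery}\label{sec:OR}

\subsection{Sampling vs.~Kolmogorov numbers}

For a class $\mathcal F\subset B(D)$, consider the linear sampling numbers and the Kolmogorov numbers,
\begin{align*}
 g_m^\lin(\mathcal F)&:=\inf_{\substack{x_1,\dots,x_m\in D\\ \varphi_1,\dots,\varphi_m\in B(D)}}\,\sup_{f\in\mathcal F}\,\Big\|f-\sum_{i=1}^mf(x_i)\,\varphi_i\Big\|_\infty,\\
 d_n(\mathcal F)&:=\inf_{\dim V_n=n}\ \sup_{f\in\mathcal F}\ \inf_{g\in V_n}\|f-g\|_\infty .
\end{align*}
Let $K(n,m)$ be the smallest constant such that $g_m^\lin(\mathcal F)\le K(n,m)\,d_n(\mathcal F)$ for all $D$ and $\mathcal F$. It is known that $K(n,n)=n+1$, see~\cite{Novak}, and that $K(n,2n)\asymp\sqrt n$, see~\cite[Sec.~5]{KPUU}. For unit balls of reproducing kernel Hilbert spaces, with Gelfand instead of Kolmogorov numbers, the optimal constant is $(m+1)/(m-n+1)$, see~\cite{NU}. For general classes we obtain the following.

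\begin{theorem}
For all $m\ge n\ge1$, we have
\[
 K(n,m)\,\le\,1+\Lambda(n,m)\,\le\,1+W(n,m).
\]
Both inequalities are equalities if there is an equiangular tight frame of $m+1$ vectors in $\K^n$. If $m-n\to\infty$ and $m/n$ stays bounded, then $K(n,m)=(1+o(1))\,W(n,m)$.
\end{theorem}

\begin{proof}
Every projection $P$ onto $V_n$ satisfies $\|f-Pf\|_\infty\le(1+\|P\|)\|f-g\|_\infty$ for all $g\in V_n$. This gives the upper bound.

For the lower bounds, let $\mathcal F$ be the unit ball of $\ell_1^{m+1}$. Any $m$ points miss some $j$, and then $e_j$ and $-e_j$ have the same samples. Thus $g_m^\lin(\mathcal F)\ge1$. Let $S$ be an $(m+1,m-n+1,\theta)$-matrix with zero diagonal. Then $Y:=(\theta I-S)/(1+\theta)$ has rank at most $n$, and the entries of $I-Y=(I+S)/(1+\theta)$ have modulus at most $1/(1+\theta)$. Hence $d_n(\mathcal F)\le1/(1+\theta)$ and $K(n,m)\ge1+\theta$. Now take $S$ from the proof of Theorem~\ref{thm:exact} or, along subsequences on which $n/m$ converges, from Proposition~\ref{prop:sign}.
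\end{proof}

The connection between the widths of this class and equiangular lines is classical, see~\cite[Ch.~VI]{Pinkus}. Since $Y$ is a linear operator of rank at most $n$, the same lower bounds hold with Gelfand numbers in place of $d_n$.

\subsection{Discretization of the uniform norm}

For $m=2n$, inequality \eqref{eq:disc} is \cite[Thm.~2]{KPUU} with the constant $42$ replaced by $1$. If a tuple $X$ satisfies \eqref{eq:disc} with some factor $C$ in front of the discrete norm, then $\|P_X\|\le C\sqrt m$, see~\cite[Lem.~14]{KPUU}. By Theorem~\ref{thm:main}, the factor $\sqrt{n/(m-n+1)}$ is therefore asymptotically optimal as $\min\{n,m-n\}\to\infty$.

The weaker inequality
\[
 \|f\|_\infty\,\le\,(1+\eps)\,W(n,m)\,\max_{i\le m}|f(x_i)|,\qquad f\in V_n,
\]
is also asymptotically optimal if $m-n\to\infty$ and $m/n$ stays bounded. Indeed, the function $f$ in the proof of Lemma~\ref{lem:lower}(1) has modulus at most one at all sampling points.

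\subsection{Open problems}

Our proof gives no rate for the convergence in Theorem~\ref{thm:main}, because we use Wilson's theorem without a quantitative threshold.

For $n\to\infty$, the leading constant remains unknown only for bounded $k=m-n\ge1$. For $k=1$, the frames of three vectors in $\R^2$ and of four vectors in $\C^2$ give the lower bounds $2/3$ and $(1+\sqrt3)/4$ in~\eqref{eq:fixed}. Theorem~\ref{thm:small} shows that $\limsup_n\Lambda(n,n+1)/n$ is strictly less than $1/\sqrt2$. We do not know whether the lower bounds are the true values.

\end{document}
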